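\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Hh}{\widehat H}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Convergence and existence of primitive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Li and Saito identified the formal primitive forms of a holomorphic function with finite critical set with certain good pairs, and showed that they are analytic for weighted homogeneous polynomials. We prove analyticity for every such function, with any number of critical points and critical values. When homogeneity is dropped, we show that convergence is equivalent to a Gevrey condition on the pair. We then study when the correspondence is nonempty. A primitive form with flat unit exists whenever no fiber carries more than $\mu-2$ of the total Milnor number $\mu$. This bound is optimal, and we decide the two remaining cases for weighted homogeneous critical points.
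\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
A primitive form in the sense of K.~Saito \cite{KS} turns the base of a universal unfolding into a Frobenius manifold. Let $X\subset\C^n$ be a Stein domain, $f:X\to\C$ a holomorphic function with finite nonempty critical set $\Sigma$, and $F$ a universal unfolding of $f$. The main theorem of C.~Li, S.~Li and K.~Saito \cite[Theorem 1.1]{LLS} gives a bijection between formal primitive forms and \emph{good pairs} $(\LL,\zeta_0)$. These consist of a good opposite filtration and a primitive element, and the primitive form is the projection of $e^{(f-F)/t}\zeta_0$ along the flat extension of $\LL$. Two questions remain: whether this series converges, and whether there are any good pairs.

Convergence is shown in \cite{LLS} for weighted homogeneous polynomials. For a single critical point, M.~Saito \cite{MS3} obtained it from Malgrange's extension theorem \cite{Ma}, and remarked that a direct proof from the exponential formula seems difficult. Existence for a single critical point is also due to him \cite{MS1,MS2}. At the other extreme, Dubrovin \cite{Du} classified semisimple Frobenius manifolds with distinct canonical coordinates, and Cotti \cite{Co} proved that semisimple homogeneous formal potentials converge.

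The general case does not reduce to that of one critical point. A good opposite filtration is usually not a direct sum of local ones (Proposition \ref{prop-simple}). A direct sum of local primitive forms is not homogeneous unless their degrees agree. The need for a homogeneous generator is a known constraint in the construction of Frobenius manifolds; see the account of David and Hertling \cite{DH}.

\subsection{Brieskorn lattices and convergence}
Let $H_F$ be the direct sum of the convergent Brieskorn lattices of $F$ at the points of $\Sigma$, and let $H_f$ be its restriction to the central fiber. We call a formal primitive form \emph{analytic} if it lies in $H_F$. It is then represented by a holomorphic relative volume form near $\Sigma$. We do not ask that this form extend to all of $X$.

\begin{thm}\label{thm-A}
For every $(X,f)$, every formal primitive form is analytic. Hence good pairs are in bijection with germs of analytic primitive forms.
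\end{thm}

The projection formula makes sense for any opposite filtration $\LL$ and any generator $\zeta_0$, with no homogeneity condition. The resulting section $\zeta$ still defines a formal flat metric and a potential $\mathcal F_0$. In this generality divergence does occur, and we determine exactly when. A \emph{scalar unit} is a tuple $\kappa=(\kappa_p)_{p\in\Sigma}$ of units of $\C[[t]]$; it acts on the summand at $p$ by $\kappa_p$.

\begin{thm}\label{thm-B}
For any opposite filtration $\LL$ and any generator $\zeta_0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The potential $\mathcal F_0$ converges in flat coordinates.
\item[(b)] The class of $\zeta$ modulo $t$ converges.
\item[(c)] $\kappa\zeta\in H_F$ for some scalar unit $\kappa$.
\item[(d)] $\kappa\LL\subset H_f[t^{-1}]$ and $\kappa\zeta_0\in H_f$ for some scalar unit $\kappa$.
\end{enumerate}
\end{thm}

Condition (d) concerns only the central fiber. It says that, up to $\kappa$, the initial data are Gevrey series of order one in $t$.

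\subsection{Existence of primitive forms}
Let $e$ be the unit vector field. We call a primitive form \emph{unital} if $t\nabla_e\zeta=\zeta$. This axiom makes $e$ flat. It belongs to K.~Saito's theory but is omitted in \cite{LLS}, as noted in \cite{AS}. The two theorems above hold with or without it. For existence it is the essential condition (see Section \ref{sec-split}).

For a critical value $c$, let $\mu_c$ be the sum of the Milnor numbers on $f^{-1}(c)$. Put
\[
\mu=\sum_c\mu_c,\qquad \nu(f)=\mu-\max_c\mu_c .
\]
Let $\Sigma_0$ be the set of critical points on one fiber with maximal $\mu_c$. The central charge of a weighted homogeneous critical point with weights $q_i$ is $\sum_i(1-2q_i)$.

\begin{thm}\label{thm-C}\leavevmode
\begin{enumerate}
\item A unital primitive form exists if $\nu(f)\ge2$. It also exists if all points of $\Sigma_0$ have the same minimal exponent.
\item Suppose that the points of $\Sigma_0$ are weighted homogeneous, and let $\mathsf S$ be the set of their central charges.
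\begin{enumerate}
\item If $\nu(f)=0$, a unital primitive form exists if and only if $\mathsf S$ has one element.
\item If $\nu(f)=1$, a unital primitive form exists if and only if there is at most one $s\in[0,1]$ with $\{s,2-s\}\subset\mathsf S$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus the bound $\nu(f)\geq2$ is optimal, and existence is completely decided for functions with weighted homogeneous critical points. For other functions with $\nu(f)\le1$ we do not obtain a complete criterion. Section \ref{sec-E12} shows that such a criterion cannot depend on the spectra alone.

Section 2 fixes the setting. Section 3 proves Theorems \ref{thm-A} and \ref{thm-B} by direct estimates. Section 4 proves Theorem \ref{thm-C}, and Section 5 contains examples.

\section{Primitive forms}

\subsection{Frame setup}
Let $Z\to S$ be the family on which $F$ is defined, and let $u=(u_1,\dots,u_\mu)$ be coordinates on $(S,0)$. Consider the local ring
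\[
\G=\Big\{\sum a_{\alpha,k}u^\alpha t^k\ :\ \sum|a_{\alpha,k}|\,\rho^{|\alpha|+k}/k!<\infty\text{ for some }\rho>0\Big\}
\]
and the discrete valuation ring $\G_0=\G\cap\C[[t]]$. We set $H_F=\bigoplus_{p\in\Sigma}H_{F,p}$ with
\[
H_{F,p}=\Omega^n_{Z/S,p}\{\!\{t\}\!\}\big/(td+dF\wedge)\,\Omega^{n-1}_{Z/S,p}\{\!\{t\}\!\},
\]
where the double braces impose the same growth condition. For $n\geq2$ this is the classical lattice $\Omega^n_{Z/S,p}/dF\wedge d\Omega^{n-2}_{Z/S,p}$.

The formal lattice of \cite{LLS} is $\Hh_F=H_F\otimes_\G\C[[u,t]]$; we use forms in place of polyvector fields. Setting $u=0$ gives $H_f\subset\Hh_f=\bigoplus_p\Hh_p$. The Gauss--Manin connection is induced by $\nabla_Y=Y+(YF)/t$ and $\nabla_{t\pa_t}=t\pa_t-F/t$. On $\Hh_f[t^{-1}]$ we write
\[
\nabla=\nabla_{t\pa_t}-n/2 .
\]
We use the following standard facts \cite{Ph,He,LLS}; for the first see also \cite[\S1.1]{MS3}.
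\begin{enumerate}
\item[(F1)] $H_{F,p}$ is a free $\G$-module whose rank is the Milnor number at $p$. It is stable under $t\nabla_Y$ and $t\nabla_{t\pa_t}$.
\item[(F2)] The connection $\nabla+f(p)/t$ on $\Hh_p[t^{-1}]$ is regular singular.
\item[(F3)] The higher residue pairing $K:\Hh_F\times\Hh_F\to\C[[u,t]]$ is perfect, linear in the first argument, and flat for $\nabla_Y$. It satisfies $K(x,y)(t)=K(y,x)(-t)$, and modulo $t$ it is the residue pairing up to a constant. Different summands are orthogonal. On $\Hh_f$ we have $t\pa_tK(x,y)=K(\nabla x,y)+K(x,\nabla y)$.
\item[(F4)] The Kodaira--Spencer map identifies $\A=\mathcal T_{S,0}$ with the algebra of functions on the relative critical space. The quotient $H_F/tH_F$ is free of rank one over $\A$, and $t\nabla_Y$ acts on it by the multiplication $L_Y$. For generic $u$ the function $F(\cdot,u)$ is Morse and its critical values $c_a$ are local coordinates. There $L_Y$ has eigenvalues $Y(c_a)$, and the Euler field $E=[F]$ satisfies $E(c_a)=c_a$.
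\end{enumerate}

\subsection{Formal primitive forms}
Put $J=\Hh_f/t\Hh_f$, and write $\bar x$ for the class of $x$ modulo $t$. An element $\zeta_0\in\Hh_f$ is a \emph{generator} if $\bar\zeta_0$ generates $J$ over $\Jac(f)$.

A \emph{section} is a linear complement $B$ of $t\Hh_f$ in $\Hh_f$. It determines $\LL=t^{-1}B[t^{-1}]$, which is an \emph{opposite filtration} if $K(B,B)\subset\C$. We call $B$ and $\LL$ \emph{good} if in addition $\nabla\LL\subset\LL$. Identifying a good section with $J$, we get
\begin{equation}\label{eq-UV}
\nabla=t\pa_t-U/t+V\qquad\text{on }B[[t]].
\end{equation}
Here $U$ is multiplication by $f$ and is self-adjoint, while $V$ is skew-adjoint and depends on $B$. The pair $(\LL,\zeta_0)$ is \emph{good} if $\LL$ is good, $\zeta_0$ is a generator, and $(\nabla-r)\zeta_0\in\LL$ for some $r\in\C$.

We recall the construction of \cite[\S\S4.1--4.2]{LLS}; see also \cite[\S1]{MS3}. In the $u$-adic completion of $\Hh_F[t^{-1}]$, each $x\in\Hh_f[t^{-1}]$ has a unique flat extension $e^{(f-F)/t}x$. For any section $B$, the complete $\C[[u]]$-module $\LL_{\mathcal R}$ generated by the flat extensions of $\LL$ is a complement of $\Hh_F$. Let $\zeta$ be the projection of $e^{(f-F)/t}\zeta_0$ to $\Hh_F$. Then
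\begin{equation}\label{eq-zeta}
\zeta|_{u=0}=\zeta_0,\qquad\nabla_Y\zeta\in\LL_{\mathcal R}.
\end{equation}
By \cite[Theorem 1.1]{LLS}, the map $(\LL,\zeta_0)\mapsto\zeta$ is a bijection from good pairs to formal primitive forms.

Assume only that $\LL$ is an opposite filtration and $\zeta_0$ a generator. Then $\Pi(Y)=t\nabla_Y\zeta$ identifies $\widehat\A=\A\otimes\C[[u]]$ with $\Hh_F\cap t\LL_{\mathcal R}$. It extends to an isomorphism $\Pi:\widehat\A[[t]]\to\Hh_F$. The metric $\eta(Y,Y')=K(\Pi Y,\Pi Y')$ is independent of $t$, and
\begin{equation}\label{eq-Pi}
t\nabla_Y\circ\Pi=\Pi\circ(t\nabla^\eta_Y+L_Y),
\end{equation}
where $\nabla^\eta$ is its Levi-Civita connection. These assertions come from the part of \cite[\S4.2]{LLS} that does not use homogeneity. Hence $\eta$ is flat, and in flat coordinates $\eta(L_{\pa_i}\pa_j,\pa_k)=\pa_i\pa_j\pa_k\mathcal F_0$ for a formal series $\mathcal F_0$.

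If $\zeta=\Pi e$, then $\zeta_0\in B$. Conversely, if $\zeta_0\in B$, then $\zeta-\Pi e\in t\LL_{\mathcal R}\cap t\Hh_F=0$. This gives the following reformulation.

\begin{lem}\label{lem-unital}
A unital formal primitive form exists if and only if, for some good section, the operator $V$ has an eigenvector which is a generator.
\end{lem}

\section{Analyticity of primitive forms}

\subsection{Growth of good pairs}
A connection over $\C((t))$ is of \emph{exponential type} if in some basis it equals $t\pa_t+\Lambda/t+R(t)$, with $\Lambda$ constant diagonal and $R$ a power series. This property is preserved by duals, tensor products and the addition of constants. By (F2) it holds for $\Hh_f[t^{-1}]$. The next lemma is a version of Ramis's theorem \cite{Ra}. We include a proof because our coefficients are only Gevrey.

\begin{lem}\label{lem-ramis}
Let $(M,\nabla)$ be a finite-dimensional connection over $\G_0[t^{-1}]$ whose completion $\widehat M$ is of exponential type. If $y\in\widehat M$ and $\nabla y\in M$, then $y\in M$.
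\end{lem}

\begin{proof}
A change of basis congruent to $1$ modulo $t$ preserves the stated form. So we may take a basis of $M$ of this form, and then $R$ has entries in $\G_0$. After multiplying the basis by a power of $t$, both $y$ and $b=\nabla y$ are power series. Their coefficients satisfy
\[
ky_k+\Lambda y_{k+1}+(Ry)_k=b_k .
\]
Write $y=y'+y''$ according to $\ker\Lambda\oplus\operatorname{im}\Lambda$. For $k\geq1$ and a constant $\gamma$,
\[
|y'_k|\le\frac{|b_k|+|(Ry)_k|}{k},\qquad |y''_k|\le\gamma\big(k|y_{k-1}|+|b_{k-1}|+|(Ry)_{k-1}|\big).
\]
The norm $\|a\|=\sum|a_k|\rho^k/k!$ is submultiplicative. Hence $s_N=\sum_{k\le N}|y_k|\rho^k/k!$ satisfies
\[
s_N\le s_{k_0}+\gamma\rho\,s_N+(k_0^{-1}+\gamma\rho)(\|b\|+\|R\|s_N).
\]
For $\rho$ small and $k_0$ large, this bounds $s_N$ independently of $N$.
\end{proof}

\begin{prop}\label{prop-goodgevrey}
If $(\LL,\zeta_0)$ is a good pair, then $B\subset H_f$ and $\zeta_0\in H_f$.
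\end{prop}

\begin{proof}
By \eqref{eq-UV}, $M_B=B\otimes\G_0[t^{-1}]$ is a connection with completion $\Hh_f[t^{-1}]$. The identity map is a horizontal element of the completion of $\operatorname{Hom}(M_B,H_f[t^{-1}])$. Lemma \ref{lem-ramis} gives $B\subset H_f[t^{-1}]\cap\Hh_f=H_f$. Then $(\nabla-r)\zeta_0\in\LL\subset H_f[t^{-1}]$, and the lemma applies to $\zeta_0$.
\end{proof}

\subsection{Convergence of the perturbative formula}
Norms with factorial weights have been used for Birkhoff factorization in quantum cohomology; see \cite{Ir,CI}. We let the weight depend on the degree in $u$.

\begin{prop}\label{prop-suff}
Let $B\subset H_f$ be any section and let $\zeta_0\in H_f$. Then $\zeta\in H_F$.
\end{prop}

\begin{proof}
Lift a basis of $B$ to a $\G$-basis $\omega$ of $H_F$, written as a row. With $\theta=\sum u_i\pa_{u_i}$ we have $t\nabla_\theta\omega=\omega A$, where $A$ has entries in $\G$ and vanishes at $u=0$. In this proof subscripts denote homogeneous parts in $u$.

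We look for matrices $P(u,t)$ and $C(u)$ with $P_0=1$, $C_0=0$ and $t\theta P+AP=PC$. In degree $m\ge1$ this reads
\begin{equation}\label{eq-rec}
C_m-mtP_m=\sum_{j=1}^mA_jP_{m-j}-\sum_{j=1}^{m-1}P_{m-j}C_j ,
\end{equation}
which determines $C_m$ and $P_m$. In the basis $\omega P$ we have $t\nabla_\theta=t\theta+C$.

Solving $(t\theta+C)x=0$ degree by degree shows that elements of $\LL_{\mathcal R}$ have coordinates in $t^{-1}\C[t^{-1}][[u]]$. Write $\zeta=\omega Pz$. By \eqref{eq-zeta}, $(t\theta+C)z$ is independent of $t$. Thus
\begin{equation}\label{eq-recz}
mtz_m+\sum_{j=1}^mC_jz_{m-j}\quad\text{is independent of }t.
\end{equation}

For a polynomial $a=\sum a_\alpha u^\alpha$ put $|a|=\sum|a_\alpha|\ep^{|\alpha|}$, using an operator norm on matrices. For $b=\sum b^{(k)}t^k$ put
\[
\|b\|_m=\sum_k|b^{(k)}|\,\rho^k\frac{m!}{(k+m)!}.
\]
Comparing weights gives, for $c$ independent of $t$,
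\[
\|ab\|_m\le\|a\|_0\|b\|_m,\qquad\|b\|_{m+1}\le\|b\|_m,\qquad\|c+mtb\|_{m-1}=|c|+\rho\|b\|_m .
\]
Choose $\rho$, and then $\ep$, so small that $\|z_0\|_0<\infty$ and $\sum_j\|A_j\|_0\le\rho/3$.

Let $y_N=\sum_{m=1}^N(|C_m|+\rho\|P_m\|_m)$. Apply $\|\cdot\|_{m-1}$ to \eqref{eq-rec} and sum over $m$. The result is
\[
y_N\le\frac\rho3\Big(1+\frac{y_{N-1}}\rho\Big)+\frac{y_{N-1}^2}{4\rho}.
\]
By induction $y_N\le11\rho/12$. In the same way \eqref{eq-recz} gives $\rho\|z_m\|_m\le\sum_j|C_j|\,\|z_{m-j}\|_{m-j}$, whence $\sum_m\|z_m\|_m\le12\|z_0\|_0$. Finally $m!/(k+m)!\ge2^{-k-m}/k!$, so $P$ and $z$ have entries in $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Every formal primitive form comes from a good pair, so it lies in $H_F$ by Propositions \ref{prop-goodgevrey} and \ref{prop-suff}. For an element of $H_F$, the axioms of a primitive form can be checked on Taylor series.
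\end{proof}

\subsection{An estimate on the critical space}
Write $\Phi_i$ for the matrix of $L_{\pa_i}$ in the coordinate frame. For $g\in\widehat\A$ define
\[
(\DD g)_{ij}=\tr(\Phi_j\,\pa_iL_g).
\]
A change of frame alters $\pa_iL_g$ by a commutator with $L_g$, which does not contribute to the trace. So $\DD g$ is a tensor, and it can be computed in a frame that diagonalizes $\A$.

Given a polydisc $D$ centered at $0$, in the rest of this section $\|\cdot\|_s$ denotes the supremum norm on $sD$. We put $|g|_s=\|g\|_s+\sum_i\|\pa_ig\|_s$.

\begin{lem}\label{lem-apriori}
There are arbitrarily small polydiscs $D$, each with a constant $\gamma$, such that the following holds. If $g\in\widehat\A$, if $g(0)$ is nilpotent, and if $\DD g$ is holomorphic on $D$, then $g$ is holomorphic on $D$ and
\[
|g|_s\le\gamma\|\DD g\|_s\qquad(1/2\le s<1).
\]
\end{lem}

\begin{proof}
We use only that the $\Phi_i$ converge and that $\mathfrak d=\det(\tr\Phi_i\Phi_j)$ is not identically zero. Choose the radii so that one monomial of the lowest-order part of $\mathfrak d$ dominates the sum of the others on the distinguished boundary $\mathbb T$. Then shrink them by a common factor. We obtain $\mathfrak d(xv)\neq0$ for $v\in\mathbb T$ and $0<|x|\le1$.

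Fix $v\in\mathbb T$ and substitute $u=y^Nv$ with $N=\mu!$. The $\mu$ characters $\chi_a$ of $\A$ become single-valued on the punctured $y$-disc. They are bounded, so they extend holomorphically to $y=0$. The matrix $\Xi=(\chi_a(\pa_j))$ satisfies $(\det\Xi)^2=\mathfrak d$. Hence $\Xi^{-1}$ is bounded for $1/2\le|y|^N\le1$, uniformly in $v$.

The formal series $g_a=\chi_a(g)$ vanish at $y=0$. Diagonalizing over $\C((y))$ gives
\[
\sum_a\chi_a(\pa_j)\,y\pa_yg_a=N\sum_iu_i(\DD g)_{ij}.
\]
So the power series $y\pa_yg_a$ is the Laurent expansion of a meromorphic function on $|y|<1$ with no poles outside $0$. It is therefore holomorphic, and it is bounded by a constant times $\|\DD g\|_s$ on $|y|^N=s$. By the Schwarz lemma, $g_a$ satisfies the same bound.

Apply $\Xi^{-1}$ once more. We find that $x\mapsto g(xv)$ is holomorphic for $|x|<1$, with a bound of the same kind on $|x|=s$. Cauchy's inequalities now bound the homogeneous parts of $g$ on $\mathbb T$, and hence on $D$. Thus $g$ converges on $D$ and $\|g\|_s\le\gamma\|\DD g\|_s$. Finally, for $g=\sum g^l\pa_l$,
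\[
(\DD g)_{ij}=\sum_l\tr(\Phi_j\Phi_l)\,\pa_ig^l+\sum_lg^l\tr(\Phi_j\pa_i\Phi_l).
\]
Cramer's rule on $s\mathbb T$ and the maximum principle bound the derivatives.
\end{proof}

The next proposition is an analogue of the local uniqueness of simple holonomic microdifferential systems \cite{SKK}. Its proof ends with the classical device of Nagumo norms.

\begin{prop}\label{prop-nec}
Let $\LL$ be an opposite filtration and $\zeta_0$ a generator. If $\bar\zeta$ converges, then $\kappa\zeta\in H_F$ for some scalar unit $\kappa$.
\end{prop}

\begin{proof}
The metric $\eta$ converges, and so does $\nabla^\eta_{\pa_i}=\pa_i+\Gamma_i$. Lift $Y\mapsto L_Y\bar\zeta$ to a $\C\{u\}$-linear map $\A\to H_F$ that respects the decomposition over $\Sigma$. This identifies $H_F$ with $\A\otimes\G$, and
\[
t\nabla_{\pa_i}=t\pa_i+\Phi_i+tA_i,\qquad A_i=\sum_lA_{i,l}t^l\ \text{ with entries in }\G .
\]
Now $\Pi$ is a matrix congruent to $1$ modulo $t$. Let $\kappa_p(t)^{-1}$ be the value of $\Pi e$ at the point $p$ of the critical space. Put
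\[
P=\kappa\Pi,\qquad g=Pe,\qquad Q=P-L_g .
\]
A subscript $k$ will denote the coefficient of $t^k$. Then $P_0=1$, and $g_k(0)$ is nilpotent for $k\geq1$.

Equation \eqref{eq-Pi} reads $[\Phi_i,P]=-tR_i$, where $R_i=\pa_iP+A_iP-P\Gamma_i$. Applying it to $e$, or taking traces, we get
\begin{equation}\label{eq-two}
Q\pa_i=tR_ie,\qquad\tr(L_aR_i)=0\quad(a\in\widehat\A).
\end{equation}
At order $t^0$ the second identity says $\tr(L_a(A_{i,0}-\Gamma_i))=0$. So at order $t^k$ the terms containing $g_k$ without a derivative cancel, and we are left with
\begin{equation}\label{eq-Dg}
(\DD g_k)_{ij}=-\tr\Phi_j\Big(\pa_iQ_k+A_{i,0}Q_k-Q_k\Gamma_i+\sum_{l=1}^kA_{i,l}P_{k-l}\Big).
\end{equation}

Take $D$ as in Lemma \ref{lem-apriori}, so small that all given data are holomorphic near $\overline D$ and $\|A_{i,l}\|_1\le M^{l+1}l!$ for some $M\ge1$. By \eqref{eq-two}, \eqref{eq-Dg} and induction, each $P_k$ is holomorphic on $D$. With $m_k(s)=|P_k|_s$, and with constants $\gamma$ independent of $k$ and $s$,
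\[
\|Q_k\|_s\le\gamma\sum_{l=1}^kM^l(l-1)!\,m_{k-l}(s),\qquad
m_k(s)\le\gamma|Q_k|_s+\gamma\sum_{l=1}^kM^l\,l!\,m_{k-l}(s).
\]
Let $n_k=\sup_{1/2\le s<1}(1-s)^km_k(s)/k!$, and define $s'$ by $1-s'=(1-s)k/(k+1)$. Cauchy's inequality gives $|Q_k|_s\le\gamma k(1-s)^{-1}\|Q_k\|_{s'}$. Also $m_j(s')\le3\,j!\,n_j(1-s)^{-j}$ for $j<k$. Both $k(l-1)!(k-l)!$ and $l!(k-l)!$ are at most $k!$, so
\[
n_k\le\gamma\sum_{l=1}^kM^ln_{k-l}.
\]
Hence $n_k\le n_0M^k(1+\gamma)^k$, and $P$ has entries in $\G$.

The operator $t\nabla_e$ is the identity modulo $t$, so it is injective. By \eqref{eq-Pi} it follows that $\zeta=\Pi\big(\sum_k(-t\nabla^\eta_e)^ke\big)$, as both sides are mapped to $\Pi e$. The series in parentheses has entries in $\G$ by Cauchy's inequalities. Therefore $\kappa\zeta\in H_F$.
\end{proof}

\subsection{The convergence criterion}
\begin{proof}[Proof of Theorem \ref{thm-B}]
Scalar units commute with $\nabla_Y$, so the pair $(\kappa\LL,\kappa\zeta_0)$ produces $\kappa\zeta$. Thus (d) implies (c) by Proposition \ref{prop-suff}. The converse holds because $B$ consists of the values of $t\nabla_Y\zeta$ at $u=0$. Clearly (c) implies (b), and Proposition \ref{prop-nec} is the converse. Under (b) the metric and its flat coordinates converge, which gives (a).

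Assume (a), and let $\tau=\tau(u)$ be formal flat coordinates centered at $0$. The product converges in the coordinates $\tau$, so Lemma \ref{lem-apriori} applies in them. By (F4) the tensor $\DD E$ equals $(\tr\Phi_i\Phi_j)$, which converges in $\tau$. The idempotents $e_p$, $p\in\Sigma$, converge in $\tau$ by Hensel's lemma, and $\DD e_p=0$. Applying Lemma \ref{lem-apriori} to $E-\sum f(p)e_p$, we see that $E$ converges in $\tau$.

The tuple $(\tr L_E^k)_{1\le k\le\mu}$ is therefore given both by a convergent map $\lambda(\tau)$ and by a convergent map $\lambda'(u)$. Its Jacobian is nonzero by (F4). By Artin's approximation theorem \cite{Ar}, the analytic system $\lambda(\tau)=\lambda'(u)$ has a convergent solution $\tilde\tau(u)$ agreeing with $\tau(u)$ to any prescribed order. Write
\[
0=\lambda(\tau)-\lambda(\tilde\tau)=\Theta\cdot(\tau-\tilde\tau),
\]
where $\Theta$ agrees with the Jacobian matrix to that order. If the order is large, then $\det\Theta\ne0$, and so $\tau=\tilde\tau$.

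Hence $\eta$ converges in $u$. Regard $\bar\zeta$ as a unit of $\widehat\A$ by dividing by a holomorphic volume form. Then $\eta$ is the residue pairing twisted by $\bar\zeta^{\,2}$. So $\bar\zeta^{\,2}$ converges, and so does $\bar\zeta$. This is (b).
\end{proof}

\section{Existence of primitive forms}

By Theorem \ref{thm-A} and Lemma \ref{lem-unital}, we must find a good section for which $V$ has a generating eigenvector. This problem is unchanged when a constant is added to $f$, so we assume $f(\Sigma_0)=0$. Sections and generators of a partial sum of the $\Hh_p$ are defined as before.

\subsection{The split section}\label{sec-split}
We use the following theorem of M.~Saito \cite{MS1,MS2}; see also \cite[Chapters 7, 10, 11]{He}. Each $\Hh_p$ has a good section $B_p$ with these properties.
\begin{itemize}
\item $V$ is diagonalizable, and its eigenvalues are the exponents of $f$ at $p$ minus $n/2$. They are rational and range from $-\delta_p$ to $\delta_p$.
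\item $U-f(p)$ raises the eigenvalues of $V$ by at least $1$.
\item The eigenspaces for $-\delta_p$ and $\delta_p$ are lines, spanned by $\zeta_p$ and $\sigma_p$ with $K(\zeta_p,\sigma_p)=1$. An element $x\in\Hh_p$ is a generator if and only if $K(x,\sigma_p)|_{t=0}\ne0$.
\end{itemize}
In particular $\nabla\sigma_p=(\delta_p-f(p)/t)\sigma_p$, and $\delta_p=0$ exactly when $p$ is a Morse point. If $p$ is weighted homogeneous, then $U=f(p)$ on $B_p$ and $2\delta_p$ is the central charge.

Let $B^\circ=\bigoplus B_p$, with operator $V^\circ$. Every section is $gB^\circ$ for a unique $g=1+\sum_{k\ge1}g_kt^k$. It satisfies \eqref{eq-UV} with $V=V^\circ+W$ exactly when $[\nabla,g]=gW$, that is,
\begin{equation}\label{eq-g}
kg_k+[V^\circ,g_k]-[U,g_{k+1}]=g_kW\qquad(k\ge0).
\end{equation}
We write $g^*$ for the adjoint with respect to $K$. Blocks refer to the decomposition of $J$ by critical values. For Morse points with distinct critical values the next statement is classical \cite{Du}.

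\begin{prop}\label{prop-simple}
If all critical points are of type $ADE$, then $B\mapsto W$ is a bijection from good sections to skew-adjoint operators with zero diagonal blocks. These form a space of dimension $\sum_{\{c,c'\}}\mu_c\mu_{c'}$, summed over pairs of distinct critical values.
\end{prop}

\begin{proof}
For $k=0$, \eqref{eq-g} says $W=-[U,g_1]$, so $W$ has zero diagonal blocks. Conversely let such a $W$ be given. The off-diagonal part of the $k$-th equation determines the off-diagonal part of $g_{k+1}$. For $k\ge1$ its diagonal part determines the diagonal part of $g_k$, because $\delta_p<1/2$ makes $k+\ad V^\circ$ invertible. So $g$ exists and is unique. If $W$ is skew-adjoint, then $[\nabla,gg^*]=0$, and uniqueness gives $gg^*=1$.
\end{proof}

If $U$ is invertible, the recursion $Ub_{k+1}=(k-r+V)b_k$ produces a primitive element $\sum b_kt^k$ from any generator $b_0$ and any $r$. It usually does not lie in $B$. This is why the unit axiom matters.

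\subsection{Transvections}
Let $x\otimes y$ be the operator $w\mapsto K(w,y)x$. Then $(x\otimes y)^*=y\otimes x$ and $[\nabla,x\otimes y]=\nabla x\otimes y+x\otimes\nabla y$. The following is a power series version of Eichler's orthogonal transvections.

\begin{lem}\label{lem-eichler}
Let $H'$ and $H''$ be sums of the $\Hh_p$ over disjoint sets of points, with good sections $B'$ and $B''$. Suppose that $\sigma\in B'$ and $b\in H''$ satisfy
\[
K(\sigma,\sigma)=0,\qquad\nabla\sigma=(\delta-c/t)\sigma,\qquad(\nabla+\delta+c/t)b\in a_0+t^{-1}B'',
\]
with $\delta\ge0$ and $a_0\in B''$. Then there is $k\in\C[[t]]$, with $k(0)=-\frac12K(b,b)|_{t=0}$, such that
\[
g=1+b\otimes\sigma-\sigma\otimes b+k\,\sigma\otimes\sigma
\]
maps $B=B'\oplus B''$ to a good section. For $x\in B$,
\[
\nabla(gx)\equiv g\,(V+a_0\otimes\sigma-\sigma\otimes a_0)\,x\pmod{t^{-1}gB}.
\]
\end{lem}

\begin{proof}
We have $g^*g=1+(K(b,b)+k(t)+k(-t))\,\sigma\otimes\sigma$. So $g$ is an isometry if the even part of $k$ is $-K(b,b)/2$. With $a=(\nabla+\delta+c/t)b$ we compute
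\[
g^{-1}[\nabla,g]=a\otimes\sigma-\sigma\otimes a+h\,\sigma\otimes\sigma,\qquad h=t\pa_tk+2\delta k+K(a,b).
\]
This operator is skew-adjoint, so $h\in t^{-1}\C[[t]]$ is odd. Since $j+2\delta\ne0$ for $j\ge1$, there is a unique odd part of $k$ for which $h\in t^{-1}\C$. Both assertions follow.
\end{proof}

A vector $\sigma\neq0$ as in the lemma exists on every fiber with $\mu_c\ge2$. One can take $\sigma_p$ for a degenerate point $p$, or any isotropic vector if all critical points of the fiber are Morse.

\subsection{Coupling different fibers}
Let $\delta=\max_{p\in\Sigma_0}\delta_p$, and decompose $\Hh_f=H^0\oplus H^1\oplus H^2$. Here $H^0$ collects the points of $\Sigma_0$ with $\delta_p=\delta$, $H^1$ collects the set $\Sigma_1$ of the other points of $\Sigma_0$, and $H^2$ collects the other fibers. The rank of $H^2$ is $\nu(f)$. Let $J^i=H^i/tH^i$, and let $B^1$ be the split section of $H^1$.

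A family of sections $B_\ep$ is \emph{holomorphic} if every Taylor coefficient of the corresponding lifting $\iota_\ep:J^1\oplus J^2\to H^1\oplus H^2$ is holomorphic in $\ep$. A dot denotes the derivative at $\ep=0$.

\begin{lem}\label{lem-couple}
Suppose $\nu(f)\ge2$ and $\Sigma_1\neq\emptyset$. There is a holomorphic family of good sections $B_\ep$ of $H^1\oplus H^2$, with $B_0=B^1\oplus B^2$ for a good section $B^2$ of $H^2$, such that $\dot V\sigma_q\notin J^1$ for every $q\in\Sigma_1$.
\end{lem}

\begin{proof}
\emph{Case 1: some $c\ne0$ has $\mu_c\ge2$.} Let $B^2$ be split, and choose an isotropic $\sigma'\neq0$ in $B^2$ with $\nabla\sigma'=(\delta'-c/t)\sigma'$ and $\delta'\geq0$. Put $a_0=\sum_{q\in\Sigma_1}\zeta_q$. As $c-U$ is invertible on $J^1$, there is $b\in tH^1$ with $(\nabla+\delta'+c/t)b=a_0$. Apply Lemma \ref{lem-eichler} to $\sigma'$ and $\ep b$. The resulting $g$ is polynomial in $\ep$ and congruent to $1$ modulo $t$, and $\dot V\sigma_q=-\sigma'$.

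\smallskip
\emph{Case 2: $\mu_c=1$ for all critical values $c\ne0$.} We vary the Stokes data while keeping the connection fixed near $t=\infty$. After multiplying $f$ and $t$ by the same constant, the critical values have distinct real parts. By Proposition \ref{prop-simple}, choose $B^2$ such that $V$ has a real irrational eigenvalue on it.

Regard \eqref{eq-UV} for $B_0$ as a connection on the trivial bundle over $\mathbb P^1$, with a logarithmic pole at $\infty$. Let $\mathcal E$ be its local system on $\C^*$. Let $\mathbb E=\mathbb E^1\oplus\mathbb E^2$ be its space of flat sections on the closed upper half-plane minus $0$. This space carries the nondegenerate, monodromy invariant bilinear form
\[
\langle x,y\rangle=K(x(t),y(-t)),\qquad t>0,
\]
for which the two summands are orthogonal in both orders. Define $\mathcal E^\circ$ and $\mathbb E^\circ=\bigoplus_c\mathbb E^\circ_c$ in the same way from the split section. Thus $\mathbb E^\circ_0=\mathbb E^1$.

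We use the theorems of Hukuhara--Turrittin and Malgrange--Sibuya in the following form \cite{BV}, \cite[Chapter II]{Sab}.
\begin{enumerate}
\item[(i)] A formal isomorphism from the split connection to a meromorphic connection is the asymptotic expansion of unique horizontal isomorphisms $g_\pm$ on the closed upper and lower half-planes.
\item[(ii)] Conversely, let $g_\pm:\mathcal E^\circ\to\mathcal E$ be isomorphisms on these half-planes, with $g_-^{-1}g_+$ asymptotic to $1$ along both real half-axes. Then $\mathcal E\otimes\mathcal O$ has a unique extension across $0$ in which $g_\pm$ have a common invertible asymptotic power series. This also holds with holomorphic parameters, with locally uniform asymptotics.
\end{enumerate}

Call an isomorphism $g_+:\mathbb E^\circ\to\mathbb E$ \emph{admissible} if it is isometric on each $\mathbb E^\circ_c$ and
\[
\langle g_+\mathbb E^\circ_c,\,g_+\mathbb E^\circ_{c'}\rangle=0\qquad\text{for }\re c>\re c' .
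\]
Given such a $g_+$, put $g_-=(g_+^*)^{-1}$. On the positive axis, $g_-^{-1}g_+-1$ maps $\mathbb E^\circ_c$ into the sum of the $\mathbb E^\circ_{c'}$ with $\re c'>\re c$. It is therefore exponentially small, and so is its adjoint on the negative axis. Hence (ii) applies, and it identifies the completion of the extension isometrically with $H^1\oplus H^2$. The section $B_0$ itself arises in this way from the map given by (i). That map is admissible, as one sees by letting $t\to0^+$.

We now deform this $g_+$. Choose an eigenvector $\xi\in\mathbb E^2$ of the monodromy whose eigenvalue is not a root of unity. Then $\langle\xi,\xi\rangle=0$. Let $\ell$ be a linear form on $\mathbb E^1$ with value $1$ on each $x_q=t^{-\delta_q}\sigma_q$. The map
\[
g_{+,\ep}(x)=x+\ep\,\ell(x)\,\xi\qquad(x\in\mathbb E^1)
\]
is isometric. Extend it to the lines $\mathbb E^\circ_c$, $c\neq0$, in order of increasing $|\re c|$. At each step, project the old image onto the appropriate left or right orthogonal of the span already constructed, and rescale it. For small $\ep$ this gives a holomorphic family of admissible maps through $g_+$.

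Glue the extensions given by (ii) to the fixed bundle near $\infty$. The resulting bundles on $\mathbb P^1$ are trivial for small $\ep$, because this holds at $\ep=0$. Their global sections form sections $B_\ep$ of $H^1\oplus H^2$. Pairings of global sections are holomorphic on $\mathbb P^1$, hence constant, and the pole at $\infty$ is logarithmic. So $B_\ep$ is good.

It remains to examine $\dot V\sigma_q$. In the trivialization $B_\ep$, the flat section $g_{+,\ep}(x_q)$ has the form
\[
\psi_\ep(t)=h_\ep(t)\big(x_q(t)+\ep\,\xi(t)\big),
\]
where $h_\ep$ is single-valued on $\C^*$ and $h_0=1$. It has moderate growth at $0$ in the closed upper half-plane, uniformly in $\ep$. Hence so does $\dot\psi$. Flatness gives $\nabla\dot\psi=-\dot Vx_q$.

Suppose that $\dot V\sigma_q\in J^1$. Then the $J^2$-component of $\dot\psi$ is flat and of moderate growth. It must vanish, because each $e^{-c/t}$ with $c\neq0$ grows exponentially on one of the real half-axes. But this component is $\xi$ plus the $J^2$-component of $\dot h\,x_q$. So $t^{\delta_q}\xi$ is single-valued. As $\delta_q$ is rational, this contradicts the choice of $\xi$.
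\end{proof}

\begin{lem}\label{lem-generator}
If $\nu(f)\ge2$ or $\Sigma_1=\emptyset$, then $H^1\oplus H^2$ has a good section $B''$ and a generator $b$ with $(\nabla+\delta)b\in t^{-1}B''$.
\end{lem}

\begin{proof}
If $\Sigma_1=\emptyset$, use the recursion at the end of Section \ref{sec-split}. Otherwise take $B_\ep$ from Lemma \ref{lem-couple}, and put $Tb=(\nabla+\delta)b+t^{-1}\iota_0U\bar b$. In the basis $B_0$,
\[
(Tb)_k=(k+\delta+V_0)b_k-Ub_{k+1}\qquad(k\ge0).
\]
On $J^1$ every $k+\delta+V_0$ is invertible, since $\delta>\delta_q$, and $U$ raises the eigenvalues of $V_0$. Induction on these eigenvalues shows that $T$ is bijective on $H^1$. Since $U$ is invertible on $J^2$, the map $T:tH^2\to H^2$ is bijective too.

So $T$ has a right inverse $R$, and each coefficient of $Rx$ depends on finitely many coefficients of $x$. Moreover every $y\in J^2$ lifts to some $\tilde y\in H^2\cap\ker T$. The equation
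\[
b=\tilde y-R\,t^{-1}(\iota_\ep-\iota_0)U\bar b
\]
implies $(\nabla+\delta)b=-t^{-1}\iota_\ep U\bar b\in t^{-1}B_\ep$. Modulo $t$ it is a finite linear system for $\bar b$, whose matrix is the identity at $\ep=0$. So it has a solution, with $\bar b=\bar b(\ep)$ holomorphic and $\bar b(0)=y$.

Expanding in the basis $B_\ep$, we see that $(\delta+V_\ep)\bar b(\ep)$ lies in the image of $U$. Since $U\sigma_q=0$, this gives $K(\bar b(\ep),(\delta-V_\ep)\sigma_q)=0$ in $J$. Differentiating,
\[
(\delta-\delta_q)\,\frac{d}{d\ep}\Big|_{\ep=0}K(\bar b(\ep),\sigma_q)=K(y,\dot V\sigma_q).
\]
For generic $y$ the right side is nonzero for all $q\in\Sigma_1$, and $y$ generates $J^2$. Then $b$ is a generator for small $\ep\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}(1)]
If all $\mu_c=1$, then $V^\circ=0$ and any generator in $B^\circ$ will do. Otherwise $H^0$ has rank at least two. Its split section contains an isotropic $\sigma$ with $\nabla\sigma=\delta\sigma$, and a generator $\zeta'=\sum\lambda_p\zeta_p$ with $K(\zeta',\sigma)=1$. Note that $V\zeta'=-\delta\zeta'$.

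Take $B''$ and $b$ from Lemma \ref{lem-generator}, and apply Lemma \ref{lem-eichler} with $c=0$ and $a_0=0$. In the new good section,
\[
g\zeta'=\zeta'+b+k\sigma
\]
is an eigenvector of $V$ with eigenvalue $-\delta$. If $b$ is first multiplied by a small nonzero constant, then $k(0)$ is small and $g\zeta'$ is a generator.
\end{proof}

\subsection{Weighted homogeneous critical points}
Assume now that the points of $\Sigma_0$ are weighted homogeneous. Let $J_0$ be the corresponding summand of $J$, on which $U=0$. Put $\Delta=\{\delta_p:p\in\Sigma_0\}$, so that $\mathsf S=2\Delta$.

\begin{proof}[Proof of Theorem \ref{thm-C}(2)]
If $\nu(f)=0$, then \eqref{eq-g} gives $V=V^\circ$ for every good section. A generating eigenvector has eigenvalue $-\delta_p$ for every $p$, and conversely $\sum\zeta_p$ is one if all $\delta_p$ agree. This proves (a).

Let $\nu(f)=1$. Then $J=J_0\oplus\C v$, with $K(v,v)=1$ and $Uv=cv$, $c\neq0$. By \eqref{eq-g} with $k=0$, every good section has
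\begin{equation}\label{eq-Vw}
V=V^\circ+w\otimes v-v\otimes w,\qquad w\in J_0 .
\end{equation}
Let $w_\alpha$ be the component of $w$ in the $\alpha$-eigenspace of $V^\circ$.

\smallskip
\emph{Necessity.} The $J_0$-block of \eqref{eq-g} with $k=1$ says that $w\otimes w$ lies in the image of $1+\ad V^\circ$. Hence $w_\alpha\otimes w_\beta=0$ whenever $\alpha+\beta=-1$.

Let $x+v$ be a generating eigenvector with eigenvalue $r$. Then $w=(r-V^\circ)x$, so $w_{-\delta_p}\ne0$ unless $r=-\delta_p$. Therefore every subset $\{a,1-a\}$ of $\Delta$ contains $-r$. Distinct subsets of this form are disjoint, so there is at most one.

\smallskip
\emph{Sufficiency.} For $a\in[0,1/2]$ put $\Delta_a=\Delta\cap(\pm a+\Z)$, and consider only those $a$ with $\Delta_a\ne\emptyset$. Call $a$ \emph{exceptional} if $\{a,1-a\}\subset\Delta$. By hypothesis there is at most one such $a$. We define numbers $z_a$ and $d_a$ as follows.
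\begin{itemize}
\item If $a$ is not exceptional, choose $z_a\in\{a,1-a\}\setminus\Delta$. If $a$ is exceptional, put $z_a=a$ when $a>0$, and $z_a=1$ when $a=0$.
\item Put $d_a=\max\Delta_a$, except that $d_0=0$ if $0\in\Delta$.
\end{itemize}
Then $d_a\ne z_a$ unless $\Delta_a=\{1/2\}$. Define
\[
\phi(s)=s\prod_a\frac{s^2-z_a^2}{s^2-d_a^2}=s+\sum_\alpha\frac{n_\alpha}{s+\alpha}.
\]
This function is odd with simple poles, so $n_\alpha=n_{-\alpha}$. Also $n_0\ne0$ if $0\in\Delta$.

For each $d\in\Delta$ different from all $z_a$, let $w_{-d}$ be a nonzero multiple of $\sum_{\delta_p=d}\zeta_p$. For each $d_a>0$, let $w_{d_a}$ be a multiple of some $\sigma_p$ with $\delta_p=d_a$. Here $p$ ranges over $\Sigma_0$, and all other components of $w$ are zero. The multiples can be chosen so that $K(w_\alpha,w_{-\alpha})=n_\alpha$ for all $\alpha$. If $\Delta_{1/2}=\{1/2\}$, the multiple in $w_{1/2}$ remains free. Put $I=\{\alpha:w_\alpha\ne0\}$, and define $V$ by \eqref{eq-Vw}.

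\smallskip
\noindent\textbf{Claim.} \emph{If $s\in I$, $s'\in-I$ and $s'-s\in\Z_{>0}$, then $\phi$ has a zero in $s+\Z$ strictly between $s$ and $s'$.}

\smallskip
Both numbers lie in $\pm a+\Z$ for one $a$. The maximality of a positive $d_a$ forces $s=-d$ and $s'=d'$ with $d,d'\in\Delta_a\setminus\{z_a\}$. In particular $d_a\ne z_a$, so $\phi(\pm z_a)=0$. The progression from $s$ to $s'$ contains $\{a-1,a\}$ or $\{-a,1-a\}$. It therefore contains $z_a$ or $-z_a$, and neither is an endpoint. This proves the claim.

\smallskip
We next show that $V$ comes from a good section. A formal series $\sum_st^s(x_s+y_sv)$, with $x_s\in J_0$, is killed by $t\pa_t-U/t+V$ if
\[
(s+V^\circ)x_s+y_sw=0,\qquad cy_{s+1}=sy_s-K(x_s,w).
\]
Start at $s_0$ with $y_{s_0}=0$ and any eigenvector $x_{s_0}$ of $V^\circ$ with eigenvalue $-s_0$. Then $y_{s_0+1}=0$ unless $s_0\in I$. As soon as $y_s=0$ for some $s>s_0$, set $x_s$ and all later terms equal to zero. Until then, and while $s\notin-I$, take
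\[
x_s=-y_s\sum_{\alpha\in I}\frac{w_\alpha}{s+\alpha},\qquad\text{so that}\qquad cy_{s+1}=\phi(s)y_s .
\]
By the claim, $y_s$ vanishes by the time $s$ reaches $-I$. So every such initial term extends to a solution.

There is also a solution $e^{-c/t}\sum_{k\geq0}t^k(x_k+y_kv)$ with leading term $v$. Its coefficients are determined by $ky_k=K(x_k,w)$ and $cx_{k+1}=-(k+V^\circ)x_k-y_kw$.

Together these solutions give an isomorphism $g=1+O(t)$ from the split connection to $t\pa_t-U/t+V$. The operator $g^*g$ is horizontal and self-adjoint. Replacing $g$ by $g(g^*g)^{-1/2}$, we make $g$ an isometry. Then $g^{-1}B^\circ$ is a good section with operator $V$.

Finally let $z=z_a$, where $a$ is the exceptional value if there is one and is arbitrary otherwise. Then $-z\notin I$. Put $x'=\sum_{\delta_p=z}\zeta_p$, summed over $p\in\Sigma_0$, and
\[
\zeta_0=v+x'-\sum_{\alpha\in I}\frac{w_\alpha}{z+\alpha}.
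\]
This is a generator, and $(z+V)\zeta_0=(\phi(z)-K(x',w_z))\,v$. If $d_a\ne z$, both terms vanish. If $d_a=z=1/2$, we choose the free multiple in $w_{1/2}$ so that they cancel.
\end{proof}

\section{Examples}

\subsection{A divergent potential}
Let $f=x^3/3$, and let $a(t)$ be an odd power series. The classes $\zeta_0=(1+a(t)x)\,dx$ and $x\,dx$ span a section on which $K$ is constant. Since $dx$ and $x\,dx$ form a basis of $H_f$, condition (d) of Theorem \ref{thm-B} holds exactly when $a\in\G_0$. Thus $a=\sum_{k\text{ odd}}k!\,t^k$ gives a convergent potential, while $a=\sum_{k\text{ odd}}(k!)^2t^k$ gives a divergent one.

The factor $\kappa$ in the theorem is necessary. Multiplying a pair by $e^{a(t)}$ does not change its potential, however fast the odd series $a$ diverges.

\subsection{Functions without primitive forms}
Let $f=x^2(x-1)^3$ on $X=\C\setminus\{2/5\}$. Its critical points have types $A_1$ and $A_2$ and lie on the fiber over $0$. By Theorem \ref{thm-C} there is no unital primitive form. Since $U=0$, the leading term of any primitive element would be an eigenvector of $V^\circ$. So there is no primitive form even in the weaker sense of \cite{LLS}.

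Any finite list of isolated critical points in $n$ variables, with prescribed critical values, is realized by some $(X,f)$. One takes a polynomial with prescribed high jets, and removes from $\C^n$ a hypersurface that contains its other critical points and avoids the chosen ones.

For $n=4$, place the germs
\[
z_1^2+z_2^2+z_3^2+z_4^2,\qquad z_1^3+z_2^3+z_3^3+z_4^2,\qquad z_1^4+z_2^4+z_3^4+z_4^4
\]
on one fiber, so that $\mathsf S=\{0,1,2\}$. With one further Morse point outside this fiber there is no unital primitive form. With two there is one.

\subsection{The $E_{12}$-singularity}\label{sec-E12}
Let $f$ have two critical points, both over $0$, with germs $x^{42}+y^2$ and $x^3+y^7+bxy^5$. The spectra do not depend on $b$, and the numbers $\delta_p$ are $10/21$ and $11/21$. For $b=0$ there is no unital primitive form, by Theorem \ref{thm-C}.

For $b\ne0$ we use a modified section of the kind studied in \cite[\S4]{MS3}. At the second point $p$, the germ does not lie in its Jacobian ideal, so $U\neq0$. Only the extreme exponents differ by at least $1$. Hence $U\zeta_p=\lambda\sigma_p$ with $\lambda\ne0$, and $U$ kills the other eigenvectors. Replace $\sigma_p$ by $\sigma'=\sigma_p+t\zeta_p/(21\lambda)$. The pairing remains constant, and
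\[
\nabla\sigma'=\tfrac{10}{21}\sigma',\qquad\nabla\zeta_p=-\tfrac{10}{21}\zeta_p-\lambda\sigma'/t .
\]
The new section is good, and the generators at both points now have eigenvalue $-10/21$. So a unital primitive form exists if and only if $b\ne0$.

\end{document}
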